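\documentclass[a4paper]{scrartcl}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}
\setlist[enumerate]{itemsep=0pt,label=$(\mathrm{\roman*})$,topsep=5pt}
\setlist[itemize]{itemsep=0pt,topsep=5pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kbar}{\overline{k}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\Ao}{A^{\circ}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ur}{\mathrm{ur}}
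\newcommand{\fin}{\mathrm{fin}}
\newcommand{\geo}{\mathrm{geo}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Spec}{Spec}

\title{Galois symbol maps for abelian varieties with arbitrary reduction over a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Somekawa $K$-group $K(k;\Gm,A_1,\dots,A_r)$ modulo every
integer, for arbitrary abelian varieties $A_i$ over a $p$-adic field $k$.
For $r=1$, the kernel and the cokernel of the Galois symbol map are
expressed through the period lattice. For $r\ge 2$, the group modulo its
divisible part depends on the period lattices alone. This gives the kernel
of the reciprocity map for every product of curves with rational points.
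\end{abstract}

\section{Introduction}

Let $k$ be a finite extension of $\Q_p$. For a smooth projective
geometrically connected variety $X$ over $k$, class field theory provides a
reciprocity map
\[
 \rho\colon SK_1(X)\to \pi_1^{\ab}(X),
\]
and $V(X)=\Ker(SK_1(X)\to k^\times)$ plays the role of a class group
(\cite{Blo81}, \cite{Sai85}). When $X$ is a product of curves with rational
points, $V(X)$ is a direct sum of Somekawa $K$-groups
$K(k;\Gm,A_1,\dots,A_r)$, where the $A_i$ are Jacobian varieties. The usual
way to study these groups is through the \textbf{Galois symbol map}, which
for $r=1$ has the form
\[
 s_n\colon K(k;\Gm,A)/n\to H^2(k,\mu_n\otimes A[n]).
\]
Somekawa \cite{Som90} conjectured that such maps are injective.
Hiranouchi \cite[Thm.~4.2]{Hir} proved that $s_{p^m}$ is bijective when $A$
has good ordinary reduction and $A[p]\subset A(k)$, and used this to compute
class groups. In this paper we treat \emph{all abelian varieties, all $n$
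and all $r$}.

The answer involves the Raynaud uniformization $A^{\an}=\At^{\an}/\Lambda$.
Here $\At$ is a semi-abelian variety with potentially good reduction, and
$G_k$ acts on the \textbf{period lattice} $\Lambda$ through a finite quotient
$\Gamma$. Put $\Sigma=\Lambda\otimes\Q/\Z$. We use two constructions with
lattices, both of which give finite groups (see Section~\ref{sec:cft}).
\begin{itemize}
\item Take a resolution $P_\bullet\to\Sigma$ by permutation
$\Gamma$-modules which stays exact on the invariants of each subgroup. Put
$\HH_i(\Sigma,\Z/n)=H_i((P_\bullet)_\Gamma/n)$.
\item For $\Gamma$-lattices $\Lambda_1,\dots,\Lambda_r$, let
$\T(\Lambda_1,\dots,\Lambda_r)$ be the quotient of
\[
 \bigoplus_{D\subset\Gamma}D^{\ab}\otimes H^1(D,\Lambda_1)\otimes\dots\otimes H^1(D,\Lambda_r)
\]
by conjugation and the projection formulas.
\end{itemize}

\begin{thm}[Thms.~\ref{thm:one} and \ref{thm:many}]\label{thm:intro}
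\begin{enumerate}
\item For every abelian variety $A$ over $k$ and every $n\ge1$, there is an
exact sequence
\begin{multline*}
 H^1(k,\mu_n\otimes A[n])\to \HH_2(\Sigma,\Z/n)\to K(k;\Gm,A)/n\\
 \xrightarrow{\ s_n\ } H^2(k,\mu_n\otimes A[n])\to \HH_1(\Sigma,\Z/n)\to 0.
\end{multline*}
\item Let $r\ge2$, and let $A_1,\dots,A_r$ be abelian varieties over $k$
with period lattices $\Lambda_i$. Then
\[
 K(k;\Gm,A_1,\dots,A_r)\simeq \T(\Lambda_1,\dots,\Lambda_r)\oplus(\text{a divisible group}).
\]
\end{enumerate}
\end{thm}

In particular $s_n$ is bijective whenever $A$ has potentially good
reduction, however wild the ramification is. In general its kernel is killed
by $\#\Gamma$ (Cor.~\ref{cor:main}).

Let us compare this with earlier work. For Jacobian varieties, $s_n$ is
injective over any field by a theorem of Spie\ss\ (see \cite{Yam05}, and
\cite{HS26} for several factors $\Gm$). Somekawa's conjecture fails for some
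tori \cite{SY09}. Over $p$-adic fields, the cases of split semi-ordinary and
split multiplicative reduction were studied by Raskind--Spie\ss\ \cite{RS00}
and Yamazaki \cite{Yam05}. The surjectivity of $s_n$ for good reduction is in
\cite{Gaz19}. Yamazaki \cite{Yam09} proved that $\Ker(\rho)$ is divisible
for a product of curves with split semistable reduction, while Sato
\cite{Sat05} found a surface for which it is not.

The sequence in (i) is modelled on the one of Jannsen--Saito \cite{JS03},
which describes $\rho$ by the dual complex of a strictly semistable model.
We need no such model of $A$ over $O_k$, and we use class field theory only
for local fields and for curves. The proof evaluates characters of
$K$-groups at lifts of Frobenius, a device taken from Neukirch's treatment of
class field theory \cite{Neu99}.

The computations in \cite{RS00}, \cite{Yam05} and \cite{Hir} take place in the
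Mackey product, so they use only the projection formula. That cannot give
Theorem~\ref{thm:intro}: the Mackey product modulo $2$ is strictly larger than
the $K$-group modulo $2$ already for an elliptic curve with non-split
multiplicative reduction (Ex.~\ref{ex:mackey}). The main step is to find
exactly what Weil reciprocity adds (Prop.~\ref{prop:key}).

Our results stop short of two harder questions. They say nothing on the
torsion of the divisible parts. They also need a factor $\Gm$, so they do not
cover Albanese kernels, for which see \cite{NI26}.

\subsection*{Contents}
\begin{itemize}[label=$\circ$]
\item Section~\ref{sec:cft}: We describe the characters of Mackey products
and of Somekawa $K$-groups, and introduce the lattice invariants.
\item Section~\ref{sec:Kummer}: We determine these characters on the bounded
part $\Ao$ of $A(\kbar)$, and attach \'etale coverings to the cosets of $\Ao$.
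\item Section~\ref{sec:symbol}: We decide which characters satisfy Weil
reciprocity, and prove Theorem~\ref{thm:intro}.
\item Appendix~\ref{sec:app}: We apply the theorem to products of curves.
\end{itemize}

\subsection*{Notation}
Finite extensions $K/k$ are taken inside $\kbar$. We write
\begin{itemize}
\item $O_K$, $\F_K$, $v_K$: the ring of integers, the residue field and the
normalized valuation,
\item $G_K=\Gal(\kbar/K)$, and $M(K)=M^{G_K}$ for a discrete $G_k$-module $M$,
\item $\Ext_{G_K}$: the Ext groups of discrete $G_K$-modules,
\item $Y^{\an}$: the Berkovich space of a variety $Y$, and $\Hs(\eta)$: the
completed residue field at $\eta\in Y^{\an}$.
\end{itemize}
Cohomology of varieties and analytic spaces is \'etale. For $n\mid N$ we regard
$\Z/n\subset\Z/N\subset\Q/\Z$.

\section{Class field theory}\label{sec:cft}

\subsection*{Frobenius elements}
We call $\varphi\in G_k$ a \textbf{Frobenius element} if its image in
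$\Gal(k^{\ur}/k)=\widehat\Z$ is a positive integer, called its degree. Put
\[
 N_f=1+\varphi+\dots+\varphi^{f-1}.
\]
We shall use two facts constantly (cf.\ \cite[Chap.~IV, Sect.~4]{Neu99}).
\begin{itemize}
\item[(F1)] Frobenius elements are dense in every open subgroup of $G_k$.
\item[(F2)] The closed subgroup $\langle\varphi\rangle$ is isomorphic to
$\widehat\Z$. Its fixed field $K_\varphi$ has a finite residue field, and
$K_\varphi k^{\ur}=\kbar$. Thus, given a finite $K'/k$, every large enough
finite $K\subset K_\varphi$ has the same residue field as $K_\varphi$, and
$K'K/K$ is unramified.
\end{itemize}

\subsection*{Mackey functors}
Let $M_0=\kbar^\times$, and let $M_1,\dots,M_r$ be discrete $G_k$-modules. The
\textbf{Mackey product} $(\Gm\otimes M_1\otimes\dots\otimes M_r)(k)$ is the
quotient of $\bigoplus_K M_0(K)\otimes\dots\otimes M_r(K)$ by the projection
formulas
\[
 \{a_0,\dots,N_{K'/K}a_i,\dots,a_r\}_{K/k}=\{a_0,\dots,a_i,\dots,a_r\}_{K'/k}.
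\]
Here $K\to K'$ is any $k$-embedding, $a_i\in M_i(K')$, and $a_j\in M_j(K)$ for
$j\neq i$ (\cite[Sect.~3]{RS00}).

\begin{dfn}
A \textbf{character} of $(M_1,\dots,M_r)$ is a function
$\chi(\sigma;a)\in\Z/n$, defined for $a=(a_1,\dots,a_r)\in\prod M_i$ and
$\sigma\in G_k$ fixing $a$, with the following properties.
\begin{itemize}
\item[(C1)] $\chi(-;a)$ is a continuous homomorphism on the stabilizer of $a$.
\item[(C2)] $\chi(\sigma;-)$ is multi-additive on $\prod M_i^\sigma$.
\item[(C3)] $\chi(g\sigma g^{-1};ga)=\chi(\sigma;a)$ for $g\in G_k$.
\item[(C4)] If a Frobenius element $\varphi$ fixes $a_j$ for $j\ne i$, and
$\varphi^f$ fixes $a_i$, then
$\chi(\varphi;a_1,\dots,N_fa_i,\dots,a_r)=\chi(\varphi^f;a)$.
\end{itemize}
\end{dfn}

\begin{lem}\label{lem:char}
The group of characters is
$\Hom((\Gm\otimes M_1\otimes\dots\otimes M_r)(k),\Z/n)$.
\end{lem}

\begin{proof}
Local class field theory gives $\Hom(K^\times,\Z/n)=H^1(K,\Z/n)$. Norm maps
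are dual to restrictions, and inclusions are dual to corestrictions. Hence
(C1)--(C3) express multi-additivity and the projection formula for $i=0$. The
projection formula for $i\geq 1$ reads
\begin{equation}\label{eq:cor}
 \chi(-;N_{K'/K}a_i)=\Cor_{K'/K}\chi(-;a_i)\quad\text{on }G_K,
\end{equation}
where we omit the other variables.

Take $K\subset K_\varphi$ large, and $K'/K$ unramified of degree $f$. The
transfer of $\varphi$ is $\varphi^f$, so \eqref{eq:cor} implies (C4).
Conversely, let $\varphi\in G_K$ be a Frobenius element. Let $g$ run through
representatives of its orbits on $G_K/G_{K'}$, and let $f(g)$ be their
lengths. By (C2)--(C4), the right side of \eqref{eq:cor} at $\varphi$ is
\[
 \sum_g\chi(g^{-1}\varphi^{f(g)}g;a_i)=\sum_g\chi(\varphi;N_{f(g)}ga_i)
 =\chi(\varphi;N_{K'/K}a_i).
\]
Now \eqref{eq:cor} follows from (F1).
\end{proof}

An extension $y=[0\to\Z/n\to M'\to M\to0]$ defines a character of $M$ by
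\[
 \chi^y(\sigma;a)=\sigma a'-a',\qquad a'\in M'\text{ a lift of }a .
\]
If $M$ is divisible and $M[n]$ is finite, then
$M\otimes^{\mathbf L}\Z/n$ is $M[n]$ placed in degree $-1$. Hence
\begin{equation}\label{eq:ext}
 \Ext^{i+1}_{G_k}(M,\Z/n)\simeq H^i(k,\Hom(M[n],\Z/n)).
\end{equation}
The extension corresponding to $w\in\Hom_{G_k}(M[n],\Z/n)$ is the push-out of
the Kummer sequence. Its character is
\[
 \chi^w(\sigma;a)=w(\sigma b-b),\qquad nb=a.
\]
By local Tate duality, the group \eqref{eq:ext} is dual to
$H^{2-i}(k,\mu_n\otimes M[n])$. The Galois symbol map sends $\{u,a\}_{K/k}$ to
the corestriction of the cup product of the Kummer classes of $u$ and $a$. Its
dual is therefore $w\mapsto\chi^w$, up to sign.

\subsection*{Somekawa $K$-group}
Let $A_1,\dots,A_r$ be abelian varieties over $k$, with $r\geq 1$, and put
$A=\prod A_i$. The \textbf{Somekawa $K$-group} $K(k;\Gm,A_1,\dots,A_r)$ is the
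quotient of the Mackey product of $\Gm$ and the $A_i(\kbar)$ by the Weil
reciprocity relations
\[
 \sum_{x\in C}\{\partial_x\xi,f_1(x),\dots,f_r(x)\}_{k(x)/k}=0
\]
(\cite{Som90}). Here $C$ is a smooth projective connected curve over $k$,
$f=(f_i)\colon C\to A$ is a morphism, $\xi\in K_2(k(C))$, and $\partial_x$ is
the tame symbol.

Let $Y$ be a variety or an analytic space over $K$, with a morphism $f$ to
$A_K$ or $A_K^{\an}$. A class $\alpha\in H^1(Y,\Z/n)$ gives, for each
$x\in Y(\kbar)$, a homomorphism $\alpha(x)$ on the stabilizer of $x$ in $G_K$.
We say that $\alpha$ \textbf{represents} a character $\chi$ on $Y$ if
\[
 \alpha(x)(\sigma)=\chi(\sigma;f(x))
\]
for all such $x$ and $\sigma$. By (F1), it suffices to check this for
Frobenius elements.

\begin{lem}\label{lem:weil}
A character of $(A_1,\dots,A_r)$ factors through $K(k;\Gm,A_1,\dots,A_r)$ if
and only if it is represented on $C$ for every $f\colon C\to A$ as above.
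\end{lem}

\begin{proof}
The relations attached to $f$ say that the homomorphism
$\bigoplus_xk(x)^\times\to\Z/n$ given by the character factors through
$SK_1(C)=\Coker(K_2(k(C))\to\bigoplus_xk(x)^\times)$. The reciprocity map
$SK_1(C)/n\to\pi_1^{\ab}(C)/n$ is an injection of finite groups
(\cite[Chap.~II]{Sai85}; this comes from the Mer\-kur\-jev--Suslin theorem and
duality). So the homomorphisms $SK_1(C)\to\Z/n$ are exactly those induced by
$H^1(C,\Z/n)$.
\end{proof}

\subsection*{Period lattices}
We recall the uniformization of an abelian variety $A$ over $k$
(\cite[Sect.~4.2]{Ray94}). There are a semi-abelian variety $\At$ over $k$ and
a $G_k$-stable lattice $\Lambda\subset\At(\kbar)$ with
$A^{\an}=\At^{\an}/\Lambda$. Over a suitable finite Galois extension $L/k$,
the action on $\Lambda$ is trivial, and $\At$ is the generic fiber of an
extension $\A$ of an abelian $O_L$-scheme by a split torus. Put
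$\Ao=\A(O_{\kbar})$. This is a divisible $G_k$-module, and valuations give
exact sequences
\begin{equation}\label{eq:unif}
 0\to\Ao\to\At(\kbar)\to\Lambda\otimes\Q\to0,\qquad
 0\to\Ao\to A(\kbar)\to\Sigma\to0 .
\end{equation}
We have $\Lambda=0$ exactly when $A$ has potentially good reduction.

Let $\Gamma$ be any finite quotient of $G_k$ through which it acts on
$\Lambda$. Consider cohomological Mackey functors for $\Gamma$. The functors
$\underline P\colon D\mapsto P^D$, for permutation modules $P$, are projective
generators of this category. The groups $\HH_i(-,\Z/n)$ of the introduction
are the left derived functors of $\underline P\mapsto P_\Gamma/n$. In
particular they do not depend on the resolution.

\begin{lem}\label{lem:lattice}
\begin{enumerate}
\item The groups $\HH_i(\Sigma,\Z/n)$ are finite.
\item $\HH_2(\Sigma,\Z/n)$ is killed by $\#\Gamma$. It is zero if $\Lambda$ is
a direct summand of a permutation lattice.
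\end{enumerate}
\end{lem}

\begin{proof}
There is an exact sequence of Mackey functors
\[
 0\to\underline\Lambda\to\underline{\Lambda\otimes\Q}\to\underline\Sigma\to H^1(-,\Lambda)\to0 .
\]
The second term is uniquely divisible, so all its $\HH_i(-,\Z/n)$ vanish. The
outer terms have resolutions by finitely generated permutation modules. This
proves (i). If $\Lambda$ is a summand of a permutation lattice, the first term
is projective and the last is zero, so $\HH_2(\Sigma,\Z/n)=0$. Finally,
multiplication by $\#\Gamma$ on $(P_\bullet)_\Gamma/n$ factors through
$P_\bullet/n$ by the norm map, and
$H_2(P_\bullet/n)=\operatorname{Tor}_2^{\Z}(\Sigma,\Z/n)=0$.
\end{proof}

For several abelian varieties we choose a common $\Gamma$. In the definition
of $\T(\Lambda_1,\dots,\Lambda_r)$, the restriction and the corestriction on
the functor $D\mapsto D^{\ab}$ are the transfer and the map induced by
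inclusion.

\begin{lem}\label{lem:T}
The group of characters of $(\Sigma_1,\dots,\Sigma_r)$ is
$\Hom(\T(\Lambda_1,\dots,\Lambda_r),\Z/n)$.
\end{lem}

\begin{proof}
For $D\subset\Gamma$, the group $\Sigma_i^D$ is an extension of
$H^1(D,\Lambda_i)$ by a divisible group. If $\sigma$ has trivial image in
$\Gamma$, then $\Sigma_i^\sigma=\Sigma_i$ is divisible, so
$\chi(\sigma;-)=0$. Thus $\chi$ amounts to a family of homomorphisms
$D^{\ab}\otimes\bigotimes_iH^1(D,\Lambda_i)\to\Z/n$ that is compatible with
conjugation and restriction. The orbit computation in the proof of
Lemma~\ref{lem:char} shows that (C4) is equivalent to \eqref{eq:cor} for
subgroups of $\Gamma$.
\end{proof}

\section{Kummer map}\label{sec:Kummer}

\begin{lem}\label{lem:lang}
Let $\varphi$ be a Frobenius element. Then $H^1(\langle\varphi\rangle,\Ao)=0$,
and $N_f\colon(\Ao)^{\varphi^f}\to(\Ao)^\varphi$ is surjective for every $f$.
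In particular, both sequences \eqref{eq:unif} stay exact on
$\varphi$-invariants.
\end{lem}

\begin{proof}
Let $K\subset K_\varphi$ be large, so that $LK/K$ is unramified. Then $\A$
descends to a smooth group scheme over $O_K$ with connected fibers, namely the
identity component of the N\'eron model of $\At_K$. For a finite unramified
extension $K'/K$, the group $\A(O_{K'})$ is cohomologically trivial under
$\Gal(K'/K)$. This follows from Lang's theorem, applied to the special fiber
and to the vector groups in the congruence filtration. Now take the direct
limit over $K$, using (F2).
\end{proof}

\begin{prop}\label{prop:kummer}
Let $\chi$ be a character of $(A_1,\dots,A_r)$.
\begin{enumerate}
\item If $r=1$, there is a unique $w\in\Hom_{G_k}(\Ao[n],\Z/n)$ such that
$\chi=\chi^w$ on $\Ao$.
\item If $r\ge2$, then $\chi(\sigma;a)=0$ whenever some $a_i$ lies in
$A_i^\circ$.
\end{enumerate}
\end{prop}

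\begin{proof}
(i) Let $\varphi$ be a Frobenius element. By Lemma~\ref{lem:lang}, the Kummer
map is an isomorphism
\[
 (\Ao)^\varphi/n\xrightarrow{\ \simeq\ }\Ao[n]/(\varphi-1),\qquad nb\mapsto\varphi b-b .
\]
So there is a unique $\varphi$-invariant $w_\varphi\colon\Ao[n]\to\Z/n$ with
$\chi(\varphi;nb)=w_\varphi(\varphi b-b)$ for all $b\in\Ao$ such that
$\varphi$ fixes $nb$.

\begin{claim}
$w_\varphi$ does not depend on $\varphi$.
\end{claim}
\begin{proof}
Since $(\varphi-1)N_f=\varphi^f-1$, property (C4) gives
$w_{\varphi^f}=w_\varphi$. Given $\varphi$ and $\varphi'$, we may therefore
replace them by powers. So we may assume that both lift the Frobenius of one
finite extension $K\supset L(\Ao[n])$.

Let $t\in\Ao[n]$, and let $K'/K$ be unramified of degree $n$. As
$N_{K'/K}t=nt=0$, there is $b\in\A(O_{K'})$ with
$\varphi b-b=\varphi'b-b=t$. The point $nb$ is $K$-rational, and $\chi(-;nb)$
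vanishes on $G_{K'}$ by (C2). Hence
$w_\varphi(t)=\chi(\varphi;nb)=\chi(\varphi';nb)=w_{\varphi'}(t)$.
\end{proof}

The common value $w$ is invariant under all Frobenius elements. By (F1), it is
$G_k$-invariant and $\chi=\chi^w$ on $\Ao$.

(ii) We may take $\sigma=\varphi$ to be a Frobenius element. Choose $j\ne i$,
write $a_j=nb$, and take $f$ such that $\varphi^f$ fixes $b$. By
Lemma~\ref{lem:lang}, $a_i=N_fc$ with $c$ fixed by $\varphi^f$. Then (C4) and
(C2) give $\chi(\varphi;a)=\chi(\varphi^f;\dots,c,\dots,nb,\dots)=0$.
\end{proof}

Next we consider the other cosets of $\Ao$. Let $K/k$ be finite and
$\tau\in\Sigma(K)$. We define
\begin{itemize}
\item $U_\tau\subset A(\kbar)$: the fiber over $\tau$, a $G_K$-equivariant
torsor under $\Ao$,
\item $E_\tau=A(\kbar)\times_\Sigma\Z$: the pull-back along $1\mapsto\tau$, an
extension of $\Z$ by $\Ao$ whose fiber over $1$ is $U_\tau$,
\item $V_\tau$: the $K$-torsor under $\At$ with
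$V_\tau(\kbar)=U_\tau\times^{\Ao}\At(\kbar)$.
\end{itemize}
Addition defines an \'etale map $g\colon V_\tau^{\an}\to A_K^{\an}$. It is the
twist of the $\Lambda$-torsor $\At^{\an}\to A^{\an}$ by the image of $\tau$ in
$H^1(K,\Lambda)$, up to sign. All twists arise in this way, because
$\Sigma(K)\to H^1(K,\Lambda)$ is surjective.

\begin{lem}\label{lem:torsor}
Let $N\ge1$, and let $\varphi\in G_K$ be a Frobenius element.
\begin{enumerate}
\item $U_\tau^\varphi$ is non-empty. Every $v\in V_\tau(\kbar)^\varphi$ has the
form $u+Nb$, with $u\in U_\tau^\varphi$ and $b\in\At(\kbar)^\varphi$.
\item A class $y\in\Ext^1_{G_K}(E_\tau,\Z/N)$ is zero if $\chi^y$ vanishes on
$\Ao$ and on $U_\tau$.
\item To each $y$ one can attach $\alpha_y\in H^1(V_\tau,\Z/N)$, independent of
$\varphi$, such that $\alpha_y(u+Nb)(\varphi)=\chi^y(\varphi;u)$ for $u$ and
$b$ as in {\rm(i)}.
\end{enumerate}
\end{lem}

\begin{proof}
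(i) This follows from Lemma~\ref{lem:lang}, since
$(\Lambda\otimes\Q)^\varphi$ is divisible.

(ii) By the uniqueness in Proposition~\ref{prop:kummer} (i) over $K$, the
restriction of $y$ to $\Ao$ is zero. So $y$ comes from some
$\psi\in\Ext^1_{G_K}(\Z,\Z/N)=H^1(K,\Z/N)$. By (i), $\psi$ vanishes on all
Frobenius elements.

(iii) Let $E'$ be the extension $y$. Its part $E'^{\circ}$ over $\Ao$ is the
push-out of $N\colon\Ao\to\Ao$ along some $w\colon\Ao[N]\to\Z/N$. Since
$\At[N]=\Ao[N]$, the same push-out of $N\colon\At\to\At$ is an algebraic
group $\At'$ over $K$, and $E'^{\circ}\subset\At'(\kbar)$. The fiber of $E'$
over $1\in\Z$ is an equivariant $E'^{\circ}$-torsor. It induces a $K$-torsor
$V'$ under $\At'$, and $V'\to V_\tau$ is an \'etale $\Z/N$-torsor. Let
$\alpha_y$ be its class. Over $U_\tau$, its fibers are those of
$E'\to E_\tau$. Moreover $Nb$ lifts to a $\varphi$-fixed point of $\At'$,
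namely the image of $b$. The formula follows.
\end{proof}

\section{Galois symbol map}\label{sec:symbol}

\subsection*{Analytic curves}
By an affinoid curve we mean a one-dimensional rig-smooth strictly affinoid
space. We use the following facts from \cite[Sects.~1.2, 3.4, 4.2]{Ber93}.
\begin{itemize}
\item An \'etale map has a section near $\eta$ if it has one over $\Hs(\eta)$.
\item Let $\pi$ be the map from the \'etale site of an analytic space to its
underlying topological space. The stalk of $R^1\pi_*\Z/N$ at $\eta$ is
$H^1(\Hs(\eta),\Z/N)$.
\item For a projective curve $C$, the topological space $|C^{\an}|$ has
cohomological dimension at most one.
\end{itemize}
We call a point $\eta$ of a $K$-analytic space \textbf{inert} if
$\Hs(\eta)\otimes_KK'$ is a field for every finite $K'/K$.

\begin{lem}\label{lem:fixed}
Let $W$ be an affinoid curve over $K$.
\begin{enumerate}
\item If $W$ has an inert point, then every Frobenius element of $G_K$ of
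sufficiently large degree fixes a point of $W(\kbar)$.
\item If $\alpha\in H^1(W,\Z/N)$ vanishes at all points of $W(\kbar)$, then it
vanishes in $H^1(\Hs(\eta),\Z/N)$ for every $\eta\in W$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a finite group $\Delta$ acts on $W$ over $K$. By semistable
reduction (\cite{BL85}, \cite{Tem10}), there is a finite Galois extension
$K'/K$ such that $W_{K'}$ has a semistable formal model on which
$\Delta\times\Gal(K'/K)$ acts. Enlarging $K'$ and subdividing the dual graph,
we may assume that the components of the special fiber are geometrically
irreducible. We may also assume that no element interchanges two components
which meet.

\begin{claim}
Suppose that $(\delta,\gamma)$ fixes a point of $W_{K'}$. For every Frobenius
element $\varphi$ over $\gamma$ of sufficiently large degree, there is
$x\in W(\kbar)$ with $\delta\varphi x=x$.
\end{claim}
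\begin{proof}
The specialization of the fixed point is fixed. So $(\delta,\gamma)$
stabilizes a component. Let $\mathfrak W$ be the open formal subscheme
supported on that component minus the nodes. It is smooth over $O_{K'}$.

Take $K_0\subset K_\varphi$ large. Let $K_1/K_0$ be a finite unramified
extension which contains $K'$ and has degree divisible by the order of
$\delta$. Then $\delta\varphi$ is a descent datum on
$\mathfrak W\otimes O_{K_1}$. It gives a smooth formal curve over $O_{K_0}$,
whose special fiber is a form of a geometrically irreducible curve
independent of $\varphi$. If $\varphi$ has large degree, then $\F_{K_0}$ is
large. The Weil bound gives a rational point of the special fiber, and
Hensel's lemma lifts it.
\end{proof}

For (i), take $\Delta=1$. The unique point over an inert point is fixed by all
of $\Gal(K'/K)$.

For (ii), apply the claim to the torsor $W'\to W$ given by $\alpha$, with
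$\Delta=\Z/N$. If $\alpha$ is non-zero at $\eta$, then some $\delta\ne0$ fixes
a point of $W'$ over $\eta$. So some $(\delta,\gamma)$ fixes a point of
$W'_{K'}$. The claim gives $x'\in W'(\kbar)$ with $\varphi x'=\delta^{-1}x'$.
Then $\alpha$ does not vanish at the image of $x'$.
\end{proof}

The torsor $V_\tau$ need not have a $K$-rational point. The next lemma supplies
a substitute for one.

\begin{lem}\label{lem:curve}
Let $\tau\in\Sigma(K)$. There are a smooth projective curve $C$ over $K$, a
morphism $f\colon C\to A_K$ and an inert point $\eta\in C^{\an}$ such that $f$
lifts along $g\colon V_\tau^{\an}\to A_K^{\an}$ on a neighborhood of $\eta$.
\end{lem}

\begin{proof}
Choose a finite Galois extension $K'/K$ which contains $L$ and over which
$U_\tau$ has a rational point. Put $\Delta=\Gal(K'/K)$. This point identifies
$(V_\tau)_{K'}$ with $\At_{K'}$. The resulting action of $\Delta$ differs from
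the usual one by translations by points of $\A(O_{K'})$. So it extends to a
semilinear action on $\A_{O_{K'}}$.

Let $B\subset\mathbb A^\Delta_{\Z}$ be the open subscheme on which the
differences of the coordinates are invertible. Then $\Delta$ acts freely on
$\mathscr Y=\A_{O_{K'}}\times B$. The quotient $\mathscr Z=\mathscr Y/\Delta$
is regular, and its generic fiber maps to $V_\tau$. Its reduced special fiber
is $\overline Y/\Delta$, where $\overline Y=\mathscr Y\otimes\F_{K'}$ is smooth
and geometrically irreducible over $\F_{K'}$. Apply repeatedly the Bertini
irreducibility theorem over finite fields \cite[Thm.~1.6]{CP16}. It gives an
integral curve in $\overline Y/\Delta$ whose inverse image $\overline D$ in
$\overline Y$ is geometrically integral over $\F_{K'}$.

Let $R$ be the local ring of $\mathscr Z$ at the generic point of this curve.
Choose regular parameters $\varpi,x_1,\dots,x_d$ of $R$, where $\varpi$ defines
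$\overline Y/\Delta$. Then $R/(x_1,\dots,x_d)$ is a discrete valuation ring.
Its fraction field $F$ is a function field of one variable over $K$, and
$V_\tau(F)\neq\emptyset$.

The inverse image of this ring in $\mathscr Y$ is a discrete valuation ring
with fraction field $F\otimes_KK'$ and residue field $\F_{K'}(\overline D)$. A
uniformizer of $K'$ generates its maximal ideal. As $\overline D$ is
geometrically integral, this ring remains a discrete valuation ring after
tensoring over $O_{K'}$ with $O_{K''}$, for any finite $K''/K'$. Hence
$\widehat F\otimes_KK''$ is a field, where $\widehat F$ is the completion of
$F$.

Since $g$ is \'etale, the image of $V_\tau(\widehat F)$ in $A(\widehat F)$ is
open, and it is non-empty. The points of $A$ over the henselization $F^h$ are
dense in $A(\widehat F)$. So the image contains a point $f\in A(F_1)$, for
some finite extension $F_1\subset F^h$ of $F$. Let $C$ be the curve with
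function field $F_1$, and let $\eta$ be the point given by the valuation. Then
$\Hs(\eta)=\widehat F$, so $\eta$ is inert and $f$ lifts near $\eta$.
\end{proof}

\subsection*{Mackey product and the Somekawa $K$-group}
Put $A=\prod A_i$ and $\Sigma=\prod\Sigma_i$.

\begin{prop}\label{prop:key}
A character $\chi$ of $(A_1,\dots,A_r)$ factors through
$K(k;\Gm,A_1,\dots,A_r)$ if and only if the following holds for every finite
$K/k$ and every $\tau\in\Sigma(K)$.
\begin{itemize}
\item If $r=1$, there is $y\in\Ext^1_{G_K}(E_\tau,\Z/n)$ with $\chi=\chi^y$ on
$\Ao$ and on $U_\tau$.
\item If $r\ge2$, there is $\psi\in H^1(K,\Z/n)$ with
$\chi(\sigma;u)=\psi(\sigma)$ for all $u\in U_\tau$ and all $\sigma\in G_K$
fixing $u$.
\end{itemize}
\end{prop}

\begin{proof}
By (C2), $\chi(\varphi;a+nb)=\chi(\varphi;a)$ when $a,b\in A(\kbar)^\varphi$.
We use this together with Lemma~\ref{lem:torsor} (i).

Assume first that the condition holds. Then $\chi$ is represented on each
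$V_\tau^{\an}$, by $\alpha_y$ if $r=1$ and by the constant class $\psi$ if
$r\ge2$. Let $f\colon C\to A$ be as in Lemma~\ref{lem:weil}.

\begin{claim}
$\chi$ is represented on a neighborhood of each $\eta\in C^{\an}$.
\end{claim}
\begin{proof}
Embed $\kbar$ in an algebraic closure of $\Hs=\Hs(\eta)$, and put
$K=L\cap\Hs$. The lattice $\Lambda$ is torsion-free, and $G_L$ acts trivially
on it. So
\[
 H^1(\Hs,\Lambda)=H^1(L/K,\Lambda)=H^1(K,\Lambda).
\]
The fiber of $\At^{\an}\to A^{\an}$ over $f(\eta)$ is a $\Lambda$-torsor over
$\Hs$. Its class thus comes from $K$, and $f(\eta)$ lifts to $V_\tau(\Hs)$ for
some $\tau\in\Sigma(K)$. Hence $f$ lifts near $\eta$ along the \'etale map
$V_\tau^{\an}\to A^{\an}$. Pull back the class which represents $\chi$.
\end{proof}

Two such local classes agree at all $\kbar$-points of their common domain. By
Lemma~\ref{lem:fixed} (ii), they have the same stalks there. So the local
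classes define a global section of $R^1\pi_*\Z/n$. Since
$H^2(|C^{\an}|,\Z/n)=0$, this section lifts to
$H^1(C^{\an},\Z/n)=H^1(C,\Z/n)$. The lift represents $\chi$ on $C$, and
Lemma~\ref{lem:weil} applies.

Conversely, assume that $\chi$ factors through the $K$-group, and fix
$\tau\in\Sigma(K)$. If $r\ge2$, put $N=n$ and $\alpha'=0$. If $r=1$, let $w$ be
as in Proposition~\ref{prop:kummer} (i). The obstruction to extending its
class from $\Ao$ to $E_\tau$ lies in $H^2(K,\Z/n)$. Since $H^2(K,\Q/\Z)=0$, it
vanishes in $H^2(K,\Z/N)$ for some multiple $N$ of $n$. Choose an extension
$y'\in\Ext^1_{G_K}(E_\tau,\Z/N)$, and put $\alpha'=\alpha_{y'}$.

For a Frobenius element $\varphi\in G_K$, define
\[
 \psi(\varphi)=\chi(\varphi;g(v))-\alpha'(v)(\varphi)\in\Z/N,
 \qquad v\in V_\tau(\kbar)^\varphi .
\]
By Proposition~\ref{prop:kummer} and Lemma~\ref{lem:torsor}, such a $v$ exists
and the value does not depend on it. It follows that
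$\psi(\varphi^m)=m\psi(\varphi)$. Computing with one fixed $v$, we also find a
finite Galois extension $K'/K$ such that $\psi$ vanishes on the Frobenius
elements of $G_{K'}$.

\begin{claim}
$\psi$ extends to a continuous homomorphism $G_K\to\Z/N$.
\end{claim}
\begin{proof}
Take $C$, $f$ and $\eta$ as in Lemma~\ref{lem:curve}. Let $W$ be an affinoid
neighborhood of $\eta$ on which $f$ lifts to $V_\tau^{\an}$. By
Lemma~\ref{lem:weil}, some $\beta\in H^1(C,\Z/n)$ represents $\chi$. Let
$\alpha\in H^1(W,\Z/N)$ be $\beta$ minus the pull-back of $\alpha'$. Then
\[
 \alpha(x)(\varphi)=\psi(\varphi)\qquad\text{whenever $\varphi$ fixes $x\in W(\kbar)$.}
\]
In particular the restriction of $\alpha$ to $W_{K'}$ vanishes at all
$\kbar$-points. By Lemma~\ref{lem:fixed} (ii), it vanishes over the field
$\Hs(\eta)\otimes_KK'$. So the stalk of $\alpha$ at $\eta$ is a homomorphism
$\psi_0\colon\Gal(K'/K)\to\Z/N$. After shrinking $W$, we have $\alpha=\psi_0$.

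Now let $\varphi\in G_K$ be any Frobenius element. Choose $m\equiv1\bmod N$
large. By Lemma~\ref{lem:fixed} (i), $\varphi^m$ fixes a point of $W(\kbar)$.
Therefore $\psi(\varphi)=\psi(\varphi^m)=\psi_0(\varphi^m)=\psi_0(\varphi)$.
\end{proof}

This settles the case $r\ge2$. For $r=1$, the class $y=y'+\psi$ satisfies
$\chi^y=\chi$ on $\Ao$ and on $U_\tau$. As $\chi$ has values in $\Z/n$,
Lemma~\ref{lem:torsor} (ii) shows that $y$ becomes zero with coefficients in
$(\Z/N)/(\Z/n)$. So $y$ comes from $\Ext^1_{G_K}(E_\tau,\Z/n)$.
\end{proof}

\subsection*{Proof of the main theorem}

\begin{thm}\label{thm:many}
For $r\ge2$, the group $K(k;\Gm,A_1,\dots,A_r)$ is the direct sum of
$\T(\Lambda_1,\dots,\Lambda_r)$ and a divisible group.
\end{thm}

\begin{proof}
A character of $(\Sigma_1,\dots,\Sigma_r)$ pulls back to a character of
$(A_1,\dots,A_r)$ which satisfies the condition of Proposition~\ref{prop:key}.
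The pull-back is injective by (F1) and Lemma~\ref{lem:torsor} (i).

Conversely, let $\chi$ satisfy the condition. For each $\tau$ we get a
homomorphism $\psi(-;\tau)$ on the stabilizer of $\tau$. It is unique, since
$\psi(\varphi;\tau)=\chi(\varphi;u)$ for any $u\in U_\tau^\varphi$. Properties
(C2)--(C4) for $\psi$ can be checked on Frobenius elements. There they follow
from those of $\chi$, because $A_i(\kbar)^\varphi\to\Sigma_i^\varphi$ is
surjective for all $\varphi$. So $\chi$ is a pull-back.

Write $\mathscr K$ for the $K$-group and $\T$ for the finite group
$\T(\Lambda_1,\dots,\Lambda_r)$. By Lemmas~\ref{lem:char} and \ref{lem:T}, we
have compatible isomorphisms $\mathscr K/n\simeq\T/n$ for all $n$. If $e$
kills $\T$, then $e\mathscr K=en\mathscr K$ for all $n$. So $e\mathscr K$ is
divisible, and the quotient by it is $\T$.
\end{proof}

\begin{thm}\label{thm:one}
For every abelian variety $A$ over $k$ and every $n\geq 1$, the sequence in
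Theorem~\ref{thm:intro} {\rm(i)} exists and is exact.
\end{thm}

\begin{proof}
Let $P_\bullet\to\Sigma$ be a permutation resolution as in the introduction,
and put $E=A(\kbar)\times_\Sigma P_0$. This is an extension of $P_0$ by $\Ao$.
Since $\Ker(E\to A(\kbar))=\Ker(P_0\to\Sigma)$, we get a resolution
\begin{equation}\label{eq:res}
 \cdots\to P_2\to P_1\to E\to A(\kbar)\to0
\end{equation}
which stays exact on the invariants of every open subgroup. Put
\[
 \mathscr E=\Ker\left(\Ext^1_{G_k}(E,\Z/n)\to\Ext^1_{G_k}(P_1,\Z/n)\right).
\]

\begin{claim}
The map $y\mapsto\chi^y$ induces an isomorphism
$\mathscr E\simeq\Hom(K(k;\Gm,A),\Z/n)$.
\end{claim}
\begin{proof}
Write $P_0=\bigoplus_j\Z[G_k/G_{K_j}]$, and let $\tau_j\in\Sigma(K_j)$ be the
image of the $j$-th generator. There is an exact sequence
\[
 0\to\bigoplus_j\operatorname{Ind}_{G_{K_j}}^{G_k}\Ao\to
 \Ao\oplus\bigoplus_j\operatorname{Ind}_{G_{K_j}}^{G_k}E_{\tau_j}\to E\to0 .
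\]
Also $\Hom(\Ao,\Z/n)=0$, as $\Ao$ is divisible. So an element of
$\Ext^1_{G_k}(E,\Z/n)$ is the same as a class $w\in\Ext^1_{G_k}(\Ao,\Z/n)$
together with classes $y_j\in\Ext^1_{G_{K_j}}(E_{\tau_j},\Z/n)$ which restrict
to $w$. By Proposition~\ref{prop:kummer} (i) and Lemma~\ref{lem:torsor} (ii),
$y$ is determined by $\chi^y$.

Let $y\in\mathscr E$. By the exactness of \eqref{eq:res} on invariants,
$\chi^y$ descends to a character of $A(\kbar)$. Any $\tau\in\Sigma(K)$ lifts to
$P_0(K)$, which gives a map $E_\tau\to E$. The pull-back of $y$ along this map
verifies the condition of Proposition~\ref{prop:key}. So $\chi^y$ factors
through $K(k;\Gm,A)$.

Conversely, let $\chi$ factor through $K(k;\Gm,A)$, and view it as a character
of $E$. Propositions~\ref{prop:kummer} and \ref{prop:key} give classes $w$ and
$y_j$, hence a class $y$. Then $\chi^y=\chi$ on $\Ao$, and by (C3) also on the
fibers over the basis elements of $P_0$. Let $\varphi$ be a Frobenius element.
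The group $P_0^\varphi$ is generated by the orbit sums of basis elements. So,
by Lemma~\ref{lem:torsor} (i), $E^\varphi$ is generated by $(\Ao)^\varphi$ and
by elements $N_fu$, where $u$ lies over a basis element and is fixed by
$\varphi^f$. By (C4) and (F1), $\chi^y=\chi$ on all of $E$.

In particular $\chi^y$ vanishes on $P_1$. By Shapiro's lemma,
$\Ext^1_{G_k}(P_1,\Z/n)$ is a product of groups $H^1(K,\Z/n)$, whose
components are the values of the character on the generators. Hence
$y\in\mathscr E$.
\end{proof}

Now consider the spectral sequence which computes
$\Ext^*_{G_k}(A(\kbar),\Z/n)$ from the resolution \eqref{eq:res}. Since
$\Hom_{G_k}(E,\Z/n)=\Hom_{G_k}(P_0,\Z/n)$, its term $E_2^{i,0}$ is the dual
$\HH_i^\vee$ of $\HH_i(\Sigma,\Z/n)$. Its term $E_2^{0,1}$ is $\mathscr E$.
The exact sequence of low degree terms is
\[
 0\to\HH_1^\vee\to\Ext^1_{G_k}(A(\kbar),\Z/n)\to\mathscr E\to\HH_2^\vee\to\Ext^2_{G_k}(A(\kbar),\Z/n).
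\]
By \eqref{eq:ext}, the two Ext groups are dual to $H^2(k,\mu_n\otimes A[n])$
and $H^1(k,\mu_n\otimes A[n])$. The map to $\mathscr E$ is $w\mapsto\chi^w$,
which is dual to $\pm s_n$. All terms are finite by Lemma~\ref{lem:lattice}.
Taking duals, we obtain the theorem.
\end{proof}

\begin{cor}\label{cor:main}
Let $A$ be an abelian variety over $k$.
\begin{enumerate}
\item $\Ker(s_n)$ is killed by $\#\Gamma$. It is zero if $\Lambda$ is a direct
summand of a permutation lattice.
\item $K(k;\Gm,A)$ is the direct sum of a divisible group and a finite group
$K(k;\Gm,A)_{\fin}$. With $T(-)$ the total Tate module, there is an exact
sequence
\[
 T(\At)_{G_k}\to K(k;\Gm,A)_{\fin}\to\T(\Lambda)\to0 .
\]
\item If $A$ has potentially good reduction, then
\[
 (\Gm\otimes A)(k)/n\simeq K(k;\Gm,A)/n\simeq H^2(k,\mu_n\otimes A[n])
\]
for all $n$, and $K(k;\Gm,A)_{\fin}\simeq T(A)_{G_k}$.
\end{enumerate}
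\end{cor}

\begin{proof}
(i) Combine Theorem~\ref{thm:one} and Lemma~\ref{lem:lattice}.

(ii) Suppose that a character of $K(k;\Gm,A)$ has $w=0$. Then the classes $y$
in Proposition~\ref{prop:key} come from $H^1(K,\Z/n)$. As in the proof of
Theorem~\ref{thm:many}, these characters are exactly the characters of
$\Sigma$. This gives an exact sequence
\[
 0\to\Hom(\T(\Lambda),\Z/n)\to\Hom(K(k;\Gm,A),\Z/n)\to\Hom(T(\At)_{G_k},\Z/n).
\]
The group $T(\At)_{G_L}$ is finite. This is clear for the split torus, and it
is \cite[Prop.~2.4]{Blo81} for the abelian quotient with good reduction. So the
order of $K(k;\Gm,A)/n$ is bounded independently of $n$, and (ii) follows.

(iii) Here $A(\kbar)=\Ao$. So Proposition~\ref{prop:kummer} (i) says that the
Galois symbol map on the Mackey product is bijective. This map factors through
the quotient $K(k;\Gm,A)/n$, and $H^2(k,\mu_n\otimes A[n])\simeq T(A)_{G_k}/n$.
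\end{proof}

\begin{rem}
For any discrete $G_k$-module $M$, take a permutation resolution of $M$ itself
in place of \eqref{eq:res}. Then $E_2^{0,1}$ is the group of all characters of
$M$. So the sequence of low degree terms describes the Mackey product in the
same way, with $\HH_i(M,\Z/n)$ in place of $\HH_i(\Sigma,\Z/n)$. The following
example shows that the two answers can differ.
\end{rem}

\begin{ex}\label{ex:mackey}
Let $p$ be odd. Let $L/k$ be the unramified quadratic extension, and let
$L_1,L_2$ be the ramified ones. Let $A$ be the twist by $L/k$ of a Tate curve
whose period $q$ has odd valuation. We show that
\[
 (\Gm\otimes A)(k)/2\to K(k;\Gm,A)/2
\]
is not injective.

The group $H^1(K,\Lambda)$ is $\Z/2$ if $L\not\subset K$, and is zero
otherwise. Let $c_K\colon A(K)\to H^1(K,\Lambda)\subset\Z/2$ be the boundary
map. If $L\not\subset K$, then $c_K\neq0$ exactly when $q$ is a norm from $LK$.
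This means that $e(K/k)$ is even, or equivalently that $K$ contains $L_1$ or
$L_2$. For $u\in K^\times$ and $a\in A(K)$, define
\[
 \langle u,a\rangle_K=
 \begin{cases}v_K(u)\,c_K(a)&\text{if }L_1\subset K,\\0&\text{otherwise.}\end{cases}
\]

We check the two projection formulas for $K\subset K'$. They are trivial if
$L_1\not\subset K'$. If $L_1\subset K$, they follow from
$c_{K'}(a)=f(K'/K)\,c_K(a)$ and $c_K(N_{K'/K}a')=e(K'/K)\,c_{K'}(a')$, where
$f$ and $e$ are the residue degree and the ramification index. It remains to
treat the case $L_1\not\subset K$ and $L_1\subset K'$. If $L\subset K'$, both
sides vanish. If not, then $K$ contains no quadratic extension of $k$. So
$c_K=0$ and $e(K'/K)$ is even, and again both sides vanish.

We thus have a character. It is non-zero over $L_1$, zero over $L_2$, and zero
on $\Ao$. But $\T(\Lambda)=\Z/2$. By the proof of
Corollary~\ref{cor:main} (ii), the only non-zero character of $K(k;\Gm,A)/2$
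which vanishes on $\Ao$ is $v_K(u)c_K(a)$, and it is non-zero over $L_2$. So
our character does not factor through $K(k;\Gm,A)$.
\end{ex}

\appendix
\section{Products of curves}\label{sec:app}

Let $X_1,\dots,X_d$ be smooth projective geometrically connected curves over
$k$, each with a rational point. Put $X=X_1\times\dots\times X_d$. Let $J_i$ be
the Jacobian variety of $X_i$. Its period lattice $\Lambda_i$ is the first
homology group of the geometric dual graph of a semistable reduction of $X_i$.

\begin{cor}
The kernel of $\rho\colon SK_1(X)\to\pi_1^{\ab}(X)$ is the direct sum of a
divisible group and the finite group
\[
 \bigoplus_{I\subset\{1,\dots,d\},\ \#I\ge2}\T\bigl((\Lambda_i)_{i\in I}\bigr).
\]
\end{cor}

\begin{proof}
The reciprocity map of $k$ is injective, so $\Ker(\rho)\subset V(X)$. The
rational points give a decomposition
\[
 V(X)\simeq\bigoplus_{I\ne\emptyset}K\bigl(k;\Gm,(J_i)_{i\in I}\bigr)
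\]
(\cite{Yam09}, cf.\ \cite[Sect.~2]{RS00}). The summands with $\#I\ge2$ form the
kernel of the projection to $\bigoplus_iV(X_i)$. The geometric part of
$\pi_1^{\ab}(X)$ is $\bigoplus_i\pi_1^{\ab}(X_i)^{\geo}$. So $\Ker(\rho)$ is
the direct sum of these summands and of the kernels for the curves $X_i$. The
latter are divisible by \cite{Sai85}. Now apply Theorem~\ref{thm:many}.
\end{proof}

\begin{cor}
Let $E_1,\dots,E_r$ be elliptic curves over $k$, with $r\ge2$. Then
$K(k;\Gm,E_1,\dots,E_r)$ is divisible, unless all the $E_i$ are twists of Tate
curves by one and the same quadratic field extension. In that case its finite
part is $\Z/2$. For such a twist $E$ and $X=E^d$, the finite part of
$\Ker(\rho)$ is $(\Z/2)^{\oplus(2^d-d-1)}$.
\end{cor}

\begin{proof}
If some $\Lambda_i$ is zero or has trivial action, then $H^1(D,\Lambda_i)=0$
for all $D$, and $\T=0$. Otherwise $\Lambda_i=\Z(\epsilon_i)$ for a non-trivial
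quadratic character $\epsilon_i$. Each $H^1(D,\Lambda_i)$ has order at most
$2$, and is generated by the image of $\tau_i=1/2\in\Sigma_i$. So a character
$\psi$ of $(\Sigma_1,\dots,\Sigma_r)$ is determined by the homomorphism
$\psi(-;\tau_1,\dots,\tau_r)$ on $\Gamma$. This homomorphism vanishes on each
$\Ker(\epsilon_i)$. If two of the $\epsilon_i$ differ, their kernels generate
$\Gamma$, and $\T=0$. If they all agree, we may take $\Gamma=\Z/2$. Then only
$D=\Gamma$ contributes, and $\T=\Z/2$.
\end{proof}

\end{document}
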